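\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage{times}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{example}{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\XX}{{\mathfrak S}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\sym}[1]{{\sf Sym}(#1)}
\newcommand{\aut}[1]{{\sf Aut}(#1)}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\title{Structure of Jordan schemes of linear rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Thin Jordan schemes are known to come from groups and from ring-alternative Moufang loops. In this paper we describe, up to bounded sections, all Jordan schemes whose rank-to-order ratio is at least an arbitrary $\eps>0$. We show that after passing to a block of bounded index and factoring out blocks of bounded size, such a scheme becomes the $2$-orbit scheme of a transitive group with bounded point stabilizers, or the fusion of one under an involutory anti-automorphism. In particular, for each $\eps$ only finitely many primitive Jordan schemes of ratio at least $\eps$ are autonomous, and all but finitely many of the symmetric primitive ones are symmetrizations of association schemes.
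\end{abstract}
\maketitle

\section{Introduction}

Jordan schemes go back to Shah \cite{Sha59}, who noticed that much of the analysis of block designs needs only the Jordan product of matrices, rather than the ordinary product used by Bose and Mesner \cite{BM59}. Bailey \cite{Bai04} observed that every association scheme yields a Jordan scheme by symmetrization, and Cameron \cite{Cam03} asked whether all symmetric Jordan schemes arise in this way. Klin, Muzychuk and Reichard \cite{KMR19,MRK22} showed that they do not. Further \emph{proper} examples were found by Hanaki and Yoshikawa \cite{HY25} and by Suda \cite{Sud26}. What remains of Cameron's question is to understand how far a Jordan scheme can be from an association scheme.

Muzychuk, Pech and Woldar \cite{MPW25} answered this for thin Jordan schemes (see also \cite{OY26}). The nonregular ones have the largest possible rank-to-order ratio $3/2$ and come from abelian groups. The regular ones have ratio $1$ and come from groups and from ring-alternative loops (RA-loops). The schemes of nonassociative RA-loops are \emph{autonomous}, i.e.\ they are not algebraic fusions of coherent configurations. Yet each of them has blocks of size two whose quotient is a group.

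We prove that the same picture holds for every positive ratio. Let $\eps>0$. Our main result, Theorem~\ref{main}, provides a number $N$ with the following property. \emph{Every Jordan scheme of order $n$ and rank at least $\eps n$ has a block system with at most $N$ blocks, refined by one with blocks of size at most $N$, such that each of the resulting sections is the $2$-orbit scheme of a transitive group with point stabilizers of order at most $N$, or its fusion under an involutory anti-automorphism.} Conversely, such a structure forces the rank to be linear in $n$. Neither block system can be dispensed with, although the coarse one is not needed for regular schemes of bounded valency (Theorem~\ref{valency}). For large primitive schemes both are trivial, so that Cameron's question has a positive answer for them (Corollary~\ref{primitive}).

The closest earlier results concern association schemes. Muzychuk and Ponomarenko treated quasi-thin schemes \cite{MP12b} and pseudocyclic schemes of large rank \cite{MP12a}; see also \cite{CP17,HKP20}. From \cite{MP12a} we take the idea that a group can be recovered once a generic point distinguishes any two given points. For Jordan schemes this condition is not enough, as it holds in every RA-loop. The reason is that the Jordan axiom reproduces a triangle only up to interchanging two of its sides. We control these interchanges by a second invariant, which for groups is the distribution of commutators. This leads to a criterion with a polynomial threshold (Theorem~\ref{criterion}), in the spirit of Scott's theorem that a half-isomorphism of groups is an isomorphism or an anti-isomorphism \cite{Sco57}.

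The models for the shape of our theorems are the group-theoretic results of Schlichting \cite{Sch80} and Bergman and Lenstra \cite{BL89} on bounded subdegrees, and of P.\,M.~Neumann \cite{Neu89} on commuting probability. Lemma~\ref{geodesic} is a substitute for Dietzmann's lemma, and one step in the proof of Proposition~\ref{blocks} imitates B.\,H.~Neumann's argument for groups with bounded conjugacy classes \cite{Neu54}.

The paper is organized as follows. Section 2 fixes the terminology. In Section 3 we attach two central matrices $M$ and $C$ to a regular Jordan scheme and compute their eigenvalues. In Section 4 we show that the scheme comes from a group if these matrices are small off the diagonal. In Section 5 we show that this can always be arranged by factoring out bounded blocks, and we deduce the main results.

\section{Background Material}

\subsection{Jordan schemes}
Let $\Omega$ be a set of $n$ points. We identify a binary relation on $\Omega$ with its adjacency matrix, so juxtaposition denotes the matrix product. We write $xs=\{y\mid (x,y)\in s\}$ and $A\star B=\frac12(AB+BA)$.

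A \emph{Jordan scheme} $\XX=(\Omega,S)$ is a partition $S$ of $\Omega^2$ that contains the diagonal $1=1_\Omega$, is closed under transposition $s\mapsto s^t$, and has a $\star$-closed linear span $\cA=\mathbb C[S]$. Its \emph{order} is $n$ and its \emph{rank} is $|S|$. The members of $S$ are called \emph{colors}, and $S(x,y)$ is the color of $(x,y)$. The scheme is \emph{regular} if for each color $s$ the \emph{valency} $n_s=|xs|$ does not depend on $x$. By \cite[Proposition 2.2]{MRK22}, a nonregular Jordan scheme has a partition $\Omega=\Omega_0\cup\Omega_1$ into equal halves such that $\Omega_0^2\cup\Omega_1^2$ is a union of regular colors.

A point $w$ is an \emph{$(a,b)$-midpoint} of $(x,y)$ if $S(x,w)=a$ and $S(w,y)=b$. The Jordan axiom says that the number of $(a,b)$-midpoints plus the number of $(b,a)$-midpoints depends only on $S(x,y)$. The space $\cA$ contains the powers of its elements, and also the triple products
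\begin{equation}\label{triple}
abc+cba=2\bigl(a\star(b\star c)+c\star(b\star a)-b\star(a\star c)\bigr).
\end{equation}
We say that $s$ \emph{occurs} in $a\star b$ if its coefficient is nonzero. This happens if and only if $b$ occurs in $a^t\star s$. In a regular scheme with valencies at most $k$, at most $2k^2$ colors occur in $a\star b$.

An \emph{algebraic isomorphism} $\XX\to\XX'=(\Omega',S')$ is a bijection $s\mapsto s'$ of colors whose linear extension preserves $\star$. It preserves the diagonal and transposition, since $s^t$ is the only color $b$ such that $1$ occurs in $s\star b$. If $\XX$ is regular, then $s\star J=n_sJ$ for the all-ones matrix $J$. Hence $\XX'$ is regular with the same valencies and order.

\subsection{Parabolics and quotients}
A \emph{parabolic} is an equivalence relation $e$ that is a union of colors. Its classes have a common size $n_e$. The scheme is \emph{primitive} if its only parabolics are $1$ and $\Omega^2$. The colors contained in $e$ induce a Jordan scheme $\XX_\Delta$ on each class $\Delta$, and these schemes are algebraically isomorphic.

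A parabolic $e$ is \emph{normal} if it commutes with every color. For the idempotent $E=e/n_e$ this means that $EsE=E\star s$ for all $s$, so normality is preserved by algebraic isomorphisms. Suppose that $\XX$ is regular and $e$ is normal. Then $\cA E$ consists of the matrices in $\cA$ that are constant on each product of two classes. It is therefore closed under the entrywise product as well as under $\star$, and it defines a regular Jordan scheme $\XX/e$ on $\Omega/e$. The colors of $\XX/e$ are the images of the colors of $\XX$. As $ese=n_e\,se$, the image of $s$ has valency at most $n_s$.

\subsection{Jordan schemes arising from groups}
The group $\sym{\Omega}\times\langle\tau\rangle$ acts on $\Omega^2$, where $\tau(x,y)=(y,x)$. We write $\aut{\XX}$ for the group of permutations of $\Omega$ that fix every color.

\begin{definition}
A Jordan scheme is \emph{J-schurian} if its colors are the orbits of a subgroup $\Gamma\le\sym{\Omega}\times\langle\tau\rangle$. It is \emph{J-separable} if for every algebraic isomorphism $s\mapsto s'$ onto a Jordan scheme $\XX'$ there is a bijection $h:\Omega\to\Omega'$ such that either $h(s)=s'$ for all $s$, or $h(s)=(s')^t$ for all $s$.
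\end{definition}

\begin{prop}\label{schurian}
Let $\XX$ be regular and J-schurian. Then $G=\aut{\XX}$ is transitive, and $\XX$ is the $2$-orbit scheme of $G$ or its fusion under an algebraic anti-automorphism of order two. In particular, $\XX$ is not autonomous. If $\XX$ is symmetric, then it is the symmetrization of the $2$-orbit scheme of $G$.
\end{prop}
\begin{proof}
We may take for $\Gamma$ the full stabilizer of all colors, so that $G$ has index at most two in $\Gamma$. If $G$ is intransitive, then it has two orbits $\Omega_0,\Omega_1$, which are interchanged by every $g$ with $g\tau\in\Gamma$. But then $\Omega_0\times\Omega_1$ is $\Gamma$-invariant, contrary to regularity. An element $g\tau\in\Gamma$ acts on the $2$-orbits of $G$ by $o\mapsto g(o)^t$, which is an anti-automorphism with trivial square. If $\XX$ is symmetric, then $\tau\in\Gamma$.
\end{proof}

\section{Two central matrices}

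In this section and the next, $\XX$ is a regular Jordan scheme with valencies at most $k$. We define
\[
M=\frac1n\sum_{s\in S}\frac{s^ts}{n_s},\qquad
C=\frac1{n^2}\sum_{a,b\in S}\frac{a^tb^tab}{n_an_b}.
\]
Both matrices are nonnegative, with row and column sums $1$. For association schemes the matrix $M$ and its eigenvalues are well known, see \cite[Section 2]{MP12a}.

Let $W(x,y)=\{w\mid S(w,x)=S(w,y)\}$. Then $M_{xy}=\frac1n\sum_{w\in W(x,y)}1/n_{S(w,x)}$, and so
\begin{equation}\label{meaning}
M_{xy}\le \frac{|W(x,y)|}{n}\le kM_{xy},\qquad M_{xx}=\lambda:=\frac{|S|}{n}\ge\frac1k .
\end{equation}

Given an algebraic isomorphism $s\mapsto s'$ onto $\XX'$ and an $\Omega\times\Omega'$ matrix $X$, we also put
\[
\Psi(X)=\frac1n\sum_{s\in S}\frac{s^tXs'}{n_s}.
\]
Every entry of $\Psi(X)$ has absolute value at most $\frac1n\sum_{x,x'}|X_{xx'}|$.

\begin{prop}\label{casimir}
Each of the following holds:
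\begin{enumerate}[(a)]
\item $M$ and $C$ are symmetric, lie in $\cA$ and commute with every color. They are preserved by algebraic isomorphisms.
\item If $\theta>0$ is an eigenvalue of $MC$, then $8m^3\theta\in\Z$ for some positive integer $m\le1/\theta$.
\item If $e$ is a normal parabolic, then the $(xe,ye)$-entry of the matrix $M$ of $\XX/e$ equals $\sum_{z\in ye}M_{xz}$. The same is true for $C$.
\item $v\Psi(X)-\Psi(X)v'=-\Psi(vX-Xv')$ for every color $v$.
\end{enumerate}
\end{prop}
\begin{proof}
The Hermitian matrices in $\cA$ form a Euclidean Jordan algebra $\cH$ with inner product $\tr(AB)$. Let $\{B_i\}$ be an orthonormal basis of $\cH$. The bases $\{s^t/(nn_s)\}$ and $\{s\}$ of $\cA$ are dual with respect to the bilinear form $\tr(AB)$. Hence $\sum_s s^t\otimes s/(nn_s)=\sum_iB_i\otimes B_i$, and
\begin{equation}\label{basis}
M=\sum_iB_i^2,\qquad C=\sum_{i,j}B_iB_jB_iB_j,\qquad \Psi(X)=\sum_iB_iXB_i' .
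\end{equation}

{\sl Proof of (a) and (b):} We use the following facts from \cite[Chapters III, IV]{FK94}. The algebra $\cH$ is an orthogonal sum of simple ideals. Consider one of them, with unit $E$, rank $d$ and Jordan trace $T$. It is spanned by its primitive idempotents. On it $\tr=mT$, where the positive integer $m$ is the matrix rank of any primitive idempotent. Each primitive idempotent $c_1$ extends to a Jordan frame $c_1,\dots,c_d$, and the ideal is the orthogonal sum of the lines $\mathbb Rc_i$ and the Peirce spaces $V_{ij}$, $i<j$. These spaces have a common dimension $\kappa$, where we put $\kappa=0$ if $d=1$. An element $f\in V_{ij}$ with $T(f^2)=1$ satisfies $f=c_ifc_j+c_jfc_i$ and $f^2=\frac12(c_i+c_j)$.

Thus $fc_1f=\frac12c_j$ if $i=1$, and $fc_1f=0$ otherwise. Summing over a $T$-orthonormal basis $\{f_l\}$ adapted to the frame, we get $\sum_lf_lc_1f_l=c_1+\frac\kappa2(E-c_1)$. The sum does not depend on the choice of orthonormal basis. By linearity,
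\[
\sum_lf_lAf_l=\Bigl(1-\frac\kappa2\Bigr)A+\frac\kappa2\,T(A)E
\]
for all $A$ in the ideal. Put $\nu=1+\kappa(d-1)/2$. Since $\sum_lT(f_l)f_l=E$, equation \eqref{basis} gives
\[
ME=\frac{\nu}{m}E,\qquad CE=\frac{\nu-\kappa^2(d-1)/4}{m^2}E .
\]
The units $E$ commute with $\cA$ and add up to the identity matrix. So $M$ and $C$ are real, Hermitian and central in $\cA$. By \eqref{triple} and the equality $C=\sum_{i,j}B_i\star(B_jB_iB_j)$, both are expressed through Jordan products of the $B_i$. This proves (a). As $M$ is stochastic, $\nu\le m$. So the eigenvalue $\theta$ of $MC$ on $E$ satisfies $\theta\le\nu^2/m^3\le1/m$ and $8m^3\theta\in\Z$. This proves (b).
\smallskip

{\sl Proof of (c):} Put $E=e/n_e$. Then $\cH$ is the orthogonal sum of $\cH E$ and $\cH(I-E)$. The first summand, acting on the functions that are constant on the classes of $e$, is the corresponding algebra of $\XX/e$, with the same trace. By \eqref{basis}, the matrices $M$ and $C$ of $\XX/e$ are the restrictions of $M$ and $C$ to these functions.
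\smallskip

{\sl Proof of (d):} Jordan multiplication by $v$ is self-adjoint for the form $\tr(AB)$. Hence $\sum_i(v\star B_i)\otimes B_i=\sum_iB_i\otimes(v\star B_i)$. Applying $A\otimes B\mapsto AXB'$ we obtain $v\Psi(X)+\Psi(vX)=\Psi(Xv')+\Psi(X)v'$.
\end{proof}

We shall use $C$ in the following way. Fix $x,x'$, choose $w,z$ uniformly at random, and let $a=S(w,z)$ and $b=S(z,x)$. Counting walks from $x$ to $x'$ with colors $b^t,a^t,b,a$ and $b^t,a^t,a,b$ respectively, we find
\begin{equation}\label{flip}
\begin{aligned}
\Pr[(w,x')\text{ has a $(b,a)$-midpoint}]&\le k^2C_{xx'},\\
\Pr[(w,x')\text{ has an $(a,b)$-midpoint}]&\le k^2(M^2)_{xx'}.
\end{aligned}
\end{equation}
The second inequality uses the centrality of $M$.

\section{A criterion for being J-schurian}

The goal of this section is the following result.

\begin{theorem}\label{criterion}
There is an absolute constant $c$ with the following property. Let $\XX$ be a regular Jordan scheme with valencies at most $k$, and suppose that all off-diagonal entries of $M$ and $C$ are at most $\delta=(2k)^{-c}$. Then $\XX$ is J-schurian and J-separable, and the point stabilizers of $\aut{\XX}$ have order at most $k$.
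\end{theorem}

We assume its hypothesis throughout the section. A quantity is \emph{small} if it is at most $(2k)^{c_1}\delta^{c_2}$, where $c_1,c_2$ are positive absolute constants that do not depend on $c$. These constants may change from one occurrence to the next. Sums of two small quantities, square roots of small quantities and their products with $k$ are small. Only finitely many such bounds appear below, and we choose $c$ so large that all of them are less than $1/10$.

A set of points or of colors is \emph{small} if its cardinality divided by $n$ is small. \emph{Almost all} means all but a small proportion. By Markov's inequality, a property of almost all pairs $(u,v)$ holds, for almost all $u$, for almost all $v$. Note that by \eqref{meaning} the set $W(x,y)$ is small whenever $x\ne y$.

\subsection{Tame configurations}
Put $\gamma=\delta^{1/4}$. For colors $u,v$, write $u\sim v$ if there are at least $\gamma n$ pairs $(a,b)\in S^2$ such that both $u$ and $v$ occur in $a\star b$. A given color occurs in $a\star b$ for at least $n/k$ and at most $2n$ pairs $(a,b)$. Hence $\sim$ is reflexive and symmetric, and each color is related to at most $4k^2/\gamma$ colors.

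Call a quadruple of points \emph{tame} if the following holds for each of its orderings $x,y,z,w$: every color $v$ that occurs both in $S(x,z)\star S(z,y)$ and in $S(x,w)\star S(w,y)$ satisfies $v\sim S(x,y)$.

Call an $(a,b)$-midpoint $w$ of a pair $p=(x,y)$ \emph{tame for $p$} if the following hold for all $\tilde a\sim a$ and $\tilde b\sim b$:
\begin{enumerate}[(T1)]
\item no point other than $w$ is an $(\tilde a,b)$-midpoint or an $(a,\tilde b)$-midpoint of $p$;
\item if $w_1$ is a $(b,\tilde a)$-midpoint of $p$ and $w_2$ is a $(\tilde b,a)$-midpoint of $p$, then $w_1=w_2$.
\end{enumerate}

\begin{lemma}\label{tame}
Almost all quadruples are tame. For almost all triples $(x,w,y)$ the point $w$ is tame for $(x,y)$.
\end{lemma}
\begin{proof}
Fix $x,y,z$. At most $2k^2$ colors $v$ occur in $S(x,z)\star S(z,y)$. If $v\not\sim S(x,y)$, then $v$ occurs in $S(x,w)\star S(w,y)$ for fewer than $k\gamma n$ points $w$. This proves the first assertion.

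For a color $a$, let $L(a)$ be the set of colors that occur in $a^t\star\tilde a$ or $a\star\tilde a^t$ for some $\tilde a\sim a$. Then $|L(a)|\le16k^4/\gamma$. For a random triple, the colors $a=S(x,w)$ and $b=S(w,y)$ are independent and identically distributed. Let $P$ be the set of colors that lie in $L(a)$ with probability at least $\gamma^2$. Then $|P|\le16k^4\gamma^{-3}$, and
\[
\Pr[L(a)\cap L(b)\not\subseteq P]\le16k^4\gamma .
\]

Suppose that (T1) fails at a point $w_0\neq w$. Then $s=S(w,w_0)$ lies in $L(a)\cap L(b)$, and $x$ or $y$ lies in $W(w,w_0)$. For a fixed $s\ne1$, the probability that there is such a point $w_0\in ws$ is at most $2k^2\delta$.

Suppose that (T2) fails. Then $s=S(w_1,w_2)\ne1$ lies in $L(a)\cap L(b)$, and the walk $w_2,y,w,x,w_1$ has colors $a,b^t,a^t,b$. For fixed $w_1\neq w_2$ there are at most $k^2n^2C_{w_2w_1}\le k^2n^2\delta$ walks with colors of this form. So for a fixed $s\neq1$ this happens with probability at most $k^3\delta$.

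Summing over $s\in P\setminus\{1\}$ gives at most $48k^7\gamma^{-3}\delta=48k^7\gamma$, which is small.
\end{proof}

Call $p=(x,y)$ \emph{good} if almost all points are tame for $p$ and $(x,y,w_1,w_2)$ is tame for almost all $(w_1,w_2)$. Call it \emph{very good} if, in addition, $(x,w)$ is good for almost all $w$. By Lemma~\ref{tame} we can fix the constants in these definitions so that almost all pairs are very good.

\subsection{Orientation of a pair}
Fix an algebraic isomorphism $\XX\to\XX'$, and use it to label the colors of $\XX'$ by $S$. Thus $S'(x',y')\in S$, while $s'$ is the matrix of the color of $\XX'$ labeled $s$. By Proposition~\ref{casimir}(a), $\XX'$ also satisfies our hypothesis.

Let $p=(x,y)$ be a good pair, and let $p'=(x',y')$ be any pair of $\XX'$ of the same color. For $w\in\Omega$ we write $a=S(x,w)$ and $b=S(w,y)$, and we put
\begin{align*}
D&=\{w\mid p'\text{ has an $(a,b)$-midpoint}\},\\
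F&=\{w\mid p'\text{ has a $(b,a)$-midpoint}\},\\
W_1&=\{w\mid p\text{ has a $(\tilde b,a)$-midpoint with }\tilde b\sim b,\ \tilde b\ne b\},\\
W_2&=\{w\mid p\text{ has a $(b,\tilde a)$-midpoint with }\tilde a\sim a,\ \tilde a\ne a\}.
\end{align*}
The Jordan axiom gives $D\cup F=\Omega$. A midpoint that witnesses $w\in W_1$ or $w\in W_2$ is called a \emph{partner} of $w$. Since $\sim$ is symmetric, a witness for $w\in W_1$ lies in $W_2$, and vice versa. The point $w$ lies in $xa$ and in $yb^t$, and its partner determines $a$ or $b$. So each point is a partner of at most $2k$ points.

\begin{lemma}\label{local}
Let $w$ be tame for $p$. Then the following hold:
\begin{enumerate}[(a)]
\item $w\notin W_1\cap W_2$.
\item If $w\in W_1\cup W_2$, then $w\notin D\cap F$.
\item If $p'$ has an $(a,\tilde b)$- or a $(\tilde b,a)$-midpoint with $\tilde b\sim b$ and $\tilde b\ne b$, then $p$ has a $(\tilde b,a)$-midpoint, so $w\in W_1$. Likewise, if $p'$ has an $(\tilde a,b)$- or a $(b,\tilde a)$-midpoint with $\tilde a\sim a$ and $\tilde a\ne a$, then $w\in W_2$.
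\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows from (T2), and part (c) from the Jordan axiom and (T1).

To prove (b), let $w\in D\cap F$. We claim that $p$ has a $(b,a)$-midpoint. This is clear if $a=b$. Otherwise $p'$, and hence $p$, has at least two midpoints of types $(a,b)$ and $(b,a)$, and by (T1) only one of those of $p$ has type $(a,b)$. By (T2), any partner of $w$ would coincide with this $(b,a)$-midpoint, which is impossible.
\end{proof}

\begin{prop}\label{orientation}
Each of the following holds:
\begin{enumerate}[(a)]
\item One of the sets $D$, $F$ contains almost all points.
\item Suppose that for almost all $w$ the pair $p'$ has an $(a,\tilde b)$-midpoint with $\tilde b\sim b$. Then for almost all $w$ every such midpoint has $\tilde b=b$.
\end{enumerate}
\end{prop}
\begin{proof}
{\sl Proof of (a):} Put $D_0=D\setminus F$ and $F_0=F\setminus D$. We must show that one of these sets is small. Let $w_1,w_2$ be tame for $p$, with $(x,y,w_1,w_2)$ tame. Write $(a_i,b_i)$ for the type of the midpoint $w_i$, and let $m=S(w_1,w_2)$.

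The walk $x,w_1,w_2,y$ has colors $a_1,m,b_2$. By \eqref{triple}, there is a walk from $x'$ to $y'$ with colors $a_1,m,b_2$ or with colors $b_2,m,a_1$. In the first case its interior points are midpoints of types $(a_1,\tilde b)$ and $(\tilde a,b_2)$. In the second case they have types $(b_2,\tilde a)$ and $(\tilde b,a_1)$. In both cases $\tilde b$ occurs in $m\star b_2$ and in $a_1^t\star S(x,y)$, while $\tilde a$ occurs in $a_1\star m$ and in $S(x,y)\star b_2^t$. As the quadruple is tame, $\tilde b\sim b_1$ and $\tilde a\sim a_2$.

Now apply Lemma~\ref{local}(c). If $(w_1,w_2)\in F_0\times D_0$, then the first case gives $w_1\in W_1$ and the second gives $w_2\in W_2$. If $(w_1,w_2)\in D_0\times F_0$, then the first case gives $w_2\in W_2$ and the second gives $w_1\in W_1$. So the sets
\[
(F_0\setminus W_1)\times(D_0\setminus W_2)\quad\text{and}\quad(D_0\setminus W_1)\times(F_0\setminus W_2)
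\]
each contain a small proportion of all pairs, and each has a small factor.

If the small factors are $D_0\setminus W_2$ and $D_0\setminus W_1$, then $D_0$ is small by Lemma~\ref{local}(a). The same argument applies to $F_0$. In the remaining cases $(D_0\cup F_0)\setminus W_i$ is small for some $i\in\{1,2\}$. By Lemma~\ref{local}(a),(b), this set contains all tame points of $W_{3-i}$, so $W_{3-i}$ is small. Every point of $W_i$ has a partner in $W_{3-i}$, so $W_i$ is small too. Therefore $D_0\cup F_0$ is small.
\smallskip

{\sl Proof of (b):} Let $w$ be tame, and suppose that $p'$ has an $(a,\tilde b)$-midpoint with $\tilde b\sim b$ and $\tilde b\ne b$. By Lemma~\ref{local}(c), $w$ has a partner $\tilde w$ of type $(\tilde b,a)$. Clearly $\tilde w\in W_2\cap F$. If $\tilde w$ is tame, then $\tilde w\notin W_1$ and $\tilde w\notin D$ by Lemma~\ref{local}(a),(b). By Lemma~\ref{local}(c), $\tilde w$ is then one of the exceptions to the hypothesis of (b). In either case $\tilde w$ lies in a fixed small set, and hence so does $w$.
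\end{proof}

\begin{prop}\label{approximate}
Suppose that $p$ is very good and that $D$ contains almost all points. Then there is a bijection $g:\Omega\to\Omega'$ that preserves the colors of almost all pairs, and such that $S'(x',g(w))=S(x,w)$ and $S'(g(w),y')=S(w,y)$ for almost all $w$.
\end{prop}
\begin{proof}
For a tame point $w\in D$ let $g(w)$ be an $(a,b)$-midpoint of $p'$. This map is injective by (T1), and we extend it to a bijection arbitrarily.

Let $m=S(w_1,w_2)$ and $\tilde m=S'(g(w_1),g(w_2))$. For almost all $(w_1,w_2)$ the color $\tilde m$ occurs in $a_1^t\star a_2$ and in $b_1\star b_2^t$, and the quadruple $(x,y,w_1,w_2)$ is tame. Thus $\tilde m\sim m$.

It follows that for almost all $w_2$ the pairs $(x,w_2)$ and $(x',g(w_2))$ satisfy the hypothesis of Proposition~\ref{orientation}(b). Indeed, the first pair is good, the two pairs have the same color, and for almost all $w_1$ the points $w_1$ and $g(w_1)$ are midpoints of types $(a_1,m)$ and $(a_1,\tilde m)$ with $\tilde m\sim m$. Hence $\tilde m=m$ for almost all $w_1$.
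\end{proof}

\subsection{From approximate to exact isomorphisms}

\begin{lemma}\label{annihilator}
Let $Y$ be an $\Omega\times\Omega$ matrix with at most $2k$ nonzero entries in each column. If $v\star Y=0$ for all colors $v$ outside a small set, then $Y=0$.
\end{lemma}
\begin{proof}
Suppose that $Y_{xy}\ne0$. Choose $w,z$ at random, and let $a=S(w,z)$ and $b=S(z,x)$. These colors are independent. For fixed $a$, a given color occurs in $a\star b$ for at most $2k^2$ colors $b$. So for almost all $(w,z)$ the matrix $Y$ anticommutes with $a$, with $b$, and with every color that occurs in $a\star b$. Then $Y$ both commutes and anticommutes with $a\star b$, whence $(a\star b)Y=0$.

The $(w,y)$-entry of this product contains the nonzero term $(a\star b)_{wx}Y_{xy}$. Hence $(a\star b)_{wx'}\ne0$ for some $x'\ne x$ with $Y_{x'y}\ne0$. But there are at most $2k$ such points $x'$, and each has $C_{xx'}\le\delta$ and $(M^2)_{xx'}\le2\delta$. By \eqref{flip} this event has small probability, a contradiction.
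\end{proof}

\begin{prop}\label{exact}
Let $g:\Omega\to\Omega'$ be a bijection that preserves the colors of almost all pairs. Then there is a bijection $h:\Omega\to\Omega'$ that preserves the colors of all pairs. Moreover, $h(z)=z'$ whenever $S'(g(w),z')=S(w,z)$ for almost all $w$.
\end{prop}
\begin{proof}
Identify $\Omega'$ with $\Omega$ by $g$. Choose a small $\eps\ge\gamma$ such that $S(x,y)\ne S'(x,y)$ for at most $\eps^2n^2$ pairs. Call a color $v$ \emph{faithful} if $v$ and $v'$ differ in at most $\eps n$ entries. At most $2\eps n$ colors are not faithful.

Put $Q=\Psi(I)$, a nonnegative matrix with row sums $1$. By Proposition~\ref{casimir}(d),
\begin{equation}\label{commute}
|(vQ-Qv')_{zy}|\le\eps\quad\text{for all $z,y$ and all faithful $v$.}
\end{equation}
Let $\alpha(z,z')$ be the proportion of points $w$ with $S(w,z)=S'(w,z')$. The entry $Q_{zz'}$ is the sum of $1/(nn_{S(w,z)})$ over these points, while $\lambda$ is the same sum over all points. So
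\begin{equation}\label{agree}
Q_{zz'}\le\alpha(z,z'),\qquad \frac{1-\alpha(z,z')}{k}\le\lambda-Q_{zz'}\le1-\alpha(z,z').
\end{equation}

Fix an arbitrary point $z$. The set $Z=\{z'\mid Q_{zz'}\ge\eps\}$ has at most $1/\eps$ elements. Almost all points $y$ have the following three properties: the color $v=S(z,y)$ is faithful; $\alpha(y,y)\ge1-\eps$; and the colors $S'(z',y)$, $z'\in Z$, are pairwise distinct. (The last one fails with probability at most $k\delta/\eps^2\le k\eps^2$.) For such a point $y$,
\[
\lambda-\eps\le Q_{yy}\le(vQ)_{zy}\le(Qv')_{zy}+\eps .
\]
Here $(Qv')_{zy}$ is a sum of at most $k$ entries $Q_{zz'}$, at most one of which has $z'\in Z$. Hence some point $z'$ satisfies $Q_{zz'}\ge\lambda-(k+2)\eps$. By \eqref{agree}, $1-\alpha(z,z')$ is small.

Two distinct points of $\XX$, or of $\XX'$, have different colors to almost all points. So $z'$ is the only point for which $1-\alpha(z,z')$ is small, and the map $h:z\mapsto z'$ is injective. It has the property in the last sentence of the proposition. In particular, $h(y)=y$ for almost all $y$.

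Now identify $\Omega'$ with $\Omega$ by $h$ instead of $g$, and redefine $\eps$, $\alpha$, $Q$ and the faithful colors accordingly. Then $1-\alpha(z,z)$ is small for \emph{every} $z$, and therefore $\alpha(z,z')$ is small whenever $z\ne z'$. By \eqref{agree} all entries of $Q-\lambda I$ are small. By \eqref{commute} all entries of $\lambda(v-v')$ are small when $v$ is faithful. Since $\lambda\ge1/k$ and $v-v'$ is integral, $v=v'$ for every faithful $v$.

Finally, let $s$ be any color. For all $v$ outside a small set, both $v$ and all colors that occur in $v\star s$ are faithful. Then $v\star(s-s')=v\star s-v'\star s'=0$. By Lemma~\ref{annihilator}, $s=s'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{criterion}]
Let $p=(x,y)$ be very good, and let $p'=(x',y')$ be any pair of $\XX'$ of the same color. If $D$ contains almost all points, then Propositions~\ref{approximate} and~\ref{exact} give a bijection $h$ with $h(s)=s'$ for all $s$, $h(x)=x'$ and $h(y)=y'$.

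Otherwise $F$ contains almost all points, by Proposition~\ref{orientation}(a). We then replace the algebraic isomorphism by $s\mapsto(s')^t$ and $p'$ by $(y',x')$, which interchanges $D$ and $F$. We obtain a bijection $h$ with $h(s)=(s')^t$ for all $s$, $h(x)=y'$ and $h(y)=x'$. Thus $\XX$ is J-separable.

Let $\Gamma\le\sym{\Omega}\times\langle\tau\rangle$ be the stabilizer of all colors. Taking $\XX'=\XX$, we see that every color containing a very good pair is a $\Gamma$-orbit. The other colors form a small set. Let $s$ be any color, let $o\subseteq s$ be a $\Gamma$-orbit, and put $Y=o-\frac{|o|}{|s|}s$. Then $\tr(YA)=0$ for all $A\in\cA$.

For all $v$ outside a small set, every color that occurs in $v\star s$ is a $\Gamma$-orbit. The matrix $v\star Y$ vanishes outside these colors. It is $\Gamma$-invariant, because $\Gamma$ acts on matrices by automorphisms of $\star$. Hence $v\star Y\in\cA$. On the other hand, $\tr((v\star Y)A)=\tr(Y(v\star A))=0$ for all $A\in\cA$. So $v\star Y=0$. By Lemma~\ref{annihilator} we get $Y=0$, that is, $o=s$. Thus $\XX$ is J-schurian.

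By (T1), an automorphism that fixes $x$ and $y$ fixes almost all points. Any point and its image then have the same color to almost all points, so the automorphism is trivial. Therefore the stabilizer of $x$ has order at most $n_{S(x,y)}\le k$, and $\aut{\XX}$ is transitive by Proposition~\ref{schurian}.
\end{proof}

\section{Jordan schemes of linear rank}

\subsection{Bounded normal parabolics}
We first show that a shortest path cannot contain many edges on which $M$ is large.

\begin{lemma}\label{geodesic}
Let $\XX$ be regular with valencies at most $k$. Let $A\in\cA$ be symmetric and nonnegative, and suppose that it commutes with every color. If $z_0,\dots,z_L$ is a shortest path in the graph $\{(x,y)\mid A_{xy}>0\}$, then $\sum_{i<L}M_{z_iz_{i+1}}\le k-1$.
\end{lemma}
\begin{proof}
Fix a point $w$, and let $\Delta_i=\{y\mid S(w,y)=S(w,z_i)\}$. Let $U_i$ be the set of points of $\Delta_i$ whose distance from $z_0$ is at least $i$ (possibly infinite), and put $q_i=|U_i|/|\Delta_i|$. Then $q_0=1$ and $q_L\ge1/k$.

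For every color $a$ we have $aA=a\star A\in\cA$, so $\sum_{y\in wa}A_{yz}$ depends only on $S(w,z)$. Hence the $\Delta_i\times\Delta_{i+1}$ block of $A$ has a constant row sum $\alpha>0$ and a constant column sum $\beta$, and $\alpha|\Delta_i|=\beta|\Delta_{i+1}|$. All neighbors of $U_{i+1}$ in $\Delta_i$ lie in $U_i$. Thus $\beta|U_{i+1}|\le\alpha|U_i|$, that is, $q_{i+1}\le q_i$.

If $w\in W(z_i,z_{i+1})$, then $\Delta_{i+1}=\Delta_i$ and $U_{i+1}\subseteq U_i\setminus\{z_i\}$, so $q_{i+1}\le q_i-1/k$. This can happen for at most $k-1$ indices $i$. Now average over $w$ and use \eqref{meaning}.
\end{proof}

\begin{prop}\label{blocks}
For all $k$ and $\delta>0$ there is a number $N$ with the following property. Every regular Jordan scheme $\XX$ with valencies at most $k$ has a normal parabolic $e$ with $n_e\le N$ such that all off-diagonal entries of the matrices $M$ and $C$ of $\XX/e$ are at most $\delta$.
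\end{prop}
\begin{proof}
Suppose that $\XX_i$ is a counterexample for $N=i$, for each $i$. Form the ultraproduct $(\Omega,S)$ of these schemes along a nonprincipal ultrafilter. Its colors are regular relations of valency at most $k$. Let $\mu$ be the limit of the normalized counting measures, defined on the internal subsets of $\Omega$ and of $\Omega^2$. Let $M^\circ$ and $C^\circ$ be the real matrices whose entries are the limits of the entries of the matrices $M_i$ and $C_i$ of $\XX_i$.

The matrices $M^\circ$ and $C^\circ$ are symmetric, nonnegative and constant on colors, and their row sums are at most $1$. So for $\eta>0$ the relation $R_\eta=\{(x,y)\mid M^\circ_{xy}\ge\eta\}$ has valency at most $1/\eta$. It is a finite union of colors, and in particular it is internal.

Taking limits commutes with products of nonnegative matrices that have bounded row and column sums. Indeed, in an entry of such a product, the terms whose first factor is less than $\eta$ contribute $O(\eta)$, and the number of other terms is bounded. In particular, $M^\circ$ and $C^\circ$ commute with each other and with every color, and all products formed from them are constant on colors.

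Put $K=M^\circ C^\circ$ if $C^\circ\ne0$, and $K=M^\circ$ otherwise. Let $e$ be the relation of lying in the same connected component of the graph of $K$. Then $e$ contains the supports of $M^\circ$ and $C^\circ$. When $C^\circ\neq0$, this is because $M^\circ$ has a positive diagonal and no row of $C^\circ$ is zero. We claim that
\begin{equation}\label{finite}
\text{the classes of $e$ are finite.}
\end{equation}

Let us first see how the claim completes the proof. The relation $e$ is the union of the supports of the powers of $K$. By \eqref{finite} it is a finite union of colors, and its classes have a common size $n_e$. The matrix $K$ has only finitely many distinct diagonal blocks. By the Perron--Frobenius theorem, their common row sum is a simple eigenvalue of each of them. So $e$ is a polynomial in $K$ and commutes with every color.

By \L o\'s's theorem, the following holds for all $i$ in some set of the ultrafilter: the scheme $\XX_i$ has a normal parabolic with classes of size $n_e$, outside which all entries of $M_i$ and $C_i$ are at most $\delta/n_e$. By Proposition~\ref{casimir}(c), this contradicts the choice of $\XX_i$ when $i\ge n_e$.
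\smallskip

{\sl Proof of \eqref{finite} when $C^\circ\ne0$:} Let $\Delta$ be a class of $e$, and regard $K$ as a bounded self-adjoint operator on $\ell^2(\Delta)$. For each $x\in\Delta$ and $j\ge0$, the entry $(K^j)_{xx}$ is the limit of the normalized traces of $(M_iC_i)^j$. So all standard basis vectors have the same spectral measure $\sigma$, namely the weak limit of the eigenvalue distributions of $M_iC_i$. The spectrum of $K$ is the support of $\sigma$. By Proposition~\ref{casimir}(b), it has only finitely many points above any positive level.

Since $K$ is nonnegative and nonzero, $\theta=\|K\|>0$ belongs to its spectrum. It is an isolated point, so $\beta=\sigma(\{\theta\})>0$. If $f$ is a real $\theta$-eigenfunction, then $\langle K|f|,|f|\rangle\ge\theta\|f\|^2$, so $|f|$ is one too. Thus the positive and negative parts of $f$ lie in the eigenspace. As $\Delta$ is connected, each of them is either zero or positive everywhere. It follows that the eigenspace is spanned by a single unit vector $f$. Then $f(x)^2=\beta$ for all $x\in\Delta$, whence $|\Delta|=1/\beta$.
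\smallskip

{\sl Proof of \eqref{finite} when $C^\circ=0$:} We first show that the support of $M^\circ$ has finite valency. Choose $\eta>0$ such that in each row of $M^\circ$ the entries less than $\eta$ have sum less than $1/(4k)$. Let $M^\circ_{zz'}>0$, and put $W=W(z,z')$. Then $\mu(W)>0$ by \eqref{meaning}.

Let $(w,y)\in W\times\Omega$, and put $a=S(w,y)$ and $b=S(y,z)$. The pairs $(w,z)$ and $(w,z')$ have the same color, so $(w,z')$ has an $(a,b)$- or a $(b,a)$-midpoint. Since $C^\circ=0$, inequality \eqref{flip} shows that the second alternative holds only on a null set of pairs $(w,y)$. Outside this set there is a point $y'$ such that
\begin{equation}\label{transport}
S(y',z')=S(y,z)\quad\text{and}\quad w\in W(y,y').
\end{equation}

Put $\eta'=\mu(W)/(4k^2)$. For given $y$, the first condition in \eqref{transport} leaves at most $k$ choices for $y'$. So by \eqref{meaning}, the pairs $(w,y)$ that admit a point $y'$ as in \eqref{transport} with $M^\circ_{yy'}<\eta'$ have measure at most $k^2\eta'=\mu(W)/4$.

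Next let $T=R_{\eta'}\setminus R_\eta$, a finite union of colors. In each $\XX_i$, the number of pairs $(y,y')\in T$ with $w\in W(y,y')$ is the $(w,w)$-entry of $\sum_{s}sTs^t$. This matrix lies in $\cA$ by \eqref{triple}, so the number does not depend on $w$. Averaging over $w$ and using \eqref{meaning} and the choice of $\eta$, we see that in the limit it is at most a quarter of the order. So the pairs $(w,y)\in W\times\Omega$ that admit a point $y'$ as in \eqref{transport} with $(y,y')\in T$ also have measure at most $\mu(W)/4$.

Consequently, the points $y$ for which some $y'$ satisfies $S(y',z')=S(y,z)$ and $M^\circ_{yy'}\ge\eta$ form a set of measure at least $1/2$. For such a point $y$ and $b=S(y,z)$ we have
\[
(bM^\circ)_{yz'}=(M^\circ b)_{yz'}\ge\eta .
\]
So there is a point $z''\in yb$ with $(z'',z')\in R_{\eta/k}$, and $y\in W(z,z'')$. There are at most $k/\eta$ points $z''$ with $(z'',z')\in R_{\eta/k}$. One of them therefore satisfies $\mu(W(z,z''))\ge\eta/(2k)$, and then $(z,z'')\in R_{\eta/(2k^2)}$. Thus the support of $M^\circ$ lies in the composition of $R_{\eta/(2k^2)}$ and $R_{\eta/k}$, which has finite valency.

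We have shown that $K=M^\circ$ is a linear combination of finitely many colors. Since it commutes with every color, \L o\'s's theorem allows us to apply Lemma~\ref{geodesic} with $A=K$. If $\rho$ is the least positive entry of $K$, then every shortest path in the graph of $K$ has length at most $(k-1)/\rho$. This graph has finite valency, so its components are finite.
\end{proof}

\subsection{The structure theorems}
Valencies do not increase in a quotient by a normal parabolic. Hence Proposition~\ref{blocks}, with $\delta=(2k)^{-c}$, and Theorem~\ref{criterion} together give our first main result.

\begin{theorem}\label{valency}
For every $k$ there is a number $N$ with the following property. Every regular Jordan scheme $\XX$ with valencies at most $k$ has a normal parabolic $e$ with $n_e\le N$ such that $\XX/e$ is J-schurian and J-separable. The group $\aut{\XX/e}$ is transitive, with point stabilizers of order at most $k$.
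\end{theorem}

We now drop the assumptions of regularity and bounded valency.

\begin{theorem}\label{main}
For every $\eps>0$ there is a number $N$ with the following property. Every Jordan scheme $\XX$ of order $n$ and rank at least $\eps n$ has parabolics $e\subseteq f$ such that
\begin{enumerate}[(a)]
\item $n_e\le N$, and $f$ has at most $N$ classes;
\item for each class $\Delta$ of $f$, the scheme $\XX_\Delta$ is regular and $e$ is normal in it;
\item the sections $\XX_\Delta/e$ are pairwise isomorphic, J-schurian and J-separable, and their automorphism groups are transitive with point stabilizers of order at most $N$.
\end{enumerate}
Conversely, a Jordan scheme of order $n$ with such parabolics has rank at least $n/(2N^3)$.
\end{theorem}
\begin{proof}
We may assume that $\eps\le1$. Let $S_0=\{s\in S\mid |s|\le2n/\eps\}$. The sizes of the colors add up to $n^2$, so $|S_0|\ge\eps n/2$. For any color $s$ the diagonal of $s\star s^t$ is constant. Hence $s+s^t$ has constant row sum $2|s|/n\ge1$. Therefore $R=\bigcup S_0$ is a reflexive and symmetric relation with constant row sum at least $\eps n/4$.

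It follows that the graph $R$ has at most $4/\eps$ connected components. Points at distance three or more have disjoint neighborhoods, so each component has diameter less than $12/\eps$. The relation $f_0$ of lying in the same component is the support of a power of $R$. Hence it is a parabolic.

Let $(x,y)\in f_0$ with $x\neq y$. Choose a path from $x$ to $y$ with colors $s_1,\dots,s_L\in S_0$, where $L<12/\eps$. The integral matrix $A=\sum_j(s_j+s_j^t)$ has row sums at most $48/\eps^2$, and $A^L\in\cA$ is positive on $S(x,y)$. So each point has at most $k=\lceil(48/\eps^2)^{12/\eps}\rceil$ neighbors in the color $S(x,y)$.

Put $f=f_0$ if $\XX$ is regular, and $f=f_0\cap(\Omega_0^2\cup\Omega_1^2)$ otherwise. Then $f$ is a parabolic with at most $8/\eps$ classes, and the schemes $\XX_\Delta$ on its classes are regular with valencies at most $k$. Apply Theorem~\ref{valency} to one of them, and let $e$ be the union of the colors of $\XX$ that meet the resulting parabolic. The schemes $\XX_\Delta$ are algebraically isomorphic. So $e$ is a normal parabolic in each of them, and the quotients are algebraically isomorphic. By J-separability the quotients are isomorphic.

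For the converse, a section has at least $n/N^2$ points, and its valencies are at most $2N$ by Proposition~\ref{schurian}. Its rank is at most that of $\XX$.
\end{proof}

\begin{cor}\label{primitive}
For every $\eps>0$ there is a number $N$ with the following property. Let $\XX$ be a Jordan scheme of order $n>N$ and rank at least $\eps n$. Suppose that $\XX$ is primitive, or that $n$ has no prime divisor $p\le N$. Then $\XX$ is regular, J-schurian and J-separable. In particular, it is not autonomous, and if it is symmetric, then it is the symmetrization of the $2$-orbit scheme of a transitive group.
\end{cor}
\begin{proof}
In Theorem~\ref{main}, both $n_e$ and the number of classes of $f$ are divisors of $n$ that do not exceed $N$. Either hypothesis forces $e=1$ and $f=\Omega^2$. Now use Proposition~\ref{schurian}.
\end{proof}

Both parabolics in Theorem~\ref{main} are needed.

\begin{example}
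The scheme of a nonassociative RA-loop has ratio $1$ and is autonomous \cite{MPW25}. So it is not J-schurian, and $e$ cannot be omitted from Theorem~\ref{valency} even for $k=1$. Here $e$ may be taken to be the parabolic of the commutator subloop, which has order two.

Next let $(\Lambda,S_1)$ be a proper symmetric Jordan scheme, for instance the one of order $15$ in \cite{MRK22}, and let $V=\Z_2^m$. Color a pair $((v,x),(v',x'))$ of points of $V\times\Lambda$ by $v-v'$ if $x=x'$, and by $S_1(x,x')$ otherwise. This gives a symmetric Jordan scheme of ratio greater than $1/|\Lambda|$. A parabolic with classes of size less than $2^m$ refines the partition into the copies of $V$. If a quotient by such a parabolic were J-schurian, then $(\Lambda,S_1)$ would be J-schurian too, contrary to Proposition~\ref{schurian}. So $f$ cannot be omitted.
\end{example}

\begin{remark}
The threshold in Theorem~\ref{criterion} is polynomial in $k$, but the proof of Proposition~\ref{blocks} uses compactness and gives no explicit value of $N$. We do not know whether every primitive Jordan scheme with valencies at most $n^{\eps}$ is J-schurian, for some absolute constant $\eps>0$.
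\end{remark}

\end{document}
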